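\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The baryon static potential at two loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
At large separations, the potential of three static quarks is the ground-state energy of three strings tied at a junction. Its expansion has been known to order $1/L^3$ only when the strings have a common length $L$. We derive the $1/L^3$ term for every triangle with angles below $120^\circ$, in any dimension. We also show that the next term is of order $\ln L/L^4$. Its coefficient is fixed by the string tension and the junction mass, and its sign is the same for all geometries. These two terms complete the expansion up to the order where new couplings enter.
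\end{abstract}

\section{INTRODUCTION}

The energy of distant color sources provides a sharp test of the string picture of confinement. For a $q\bar q$ pair in $d$ space-time dimensions, the effective string theory gives \cite{luscher,LW}
\be
V_{q\bar q}=\sigma r+\text{const}-\frac{\pi(d-2)}{24\,r}-\frac{\pi^2(d-2)^2}{1152\,\sigma r^3}+{\cal O}(r^{-4}).
\label{meson}
\ee
Both corrections are universal. A new coupling first appears at order $r^{-4}$ \cite{AF}.

For 3 quarks the leading term is the $Y$-law $\sigma L_Y$, with $L_Y$ the total string length. Jahn and de Forcrand computed its $1/L_Y$ correction \cite{JdF} and tested it in the $3d$ $Z_3$ gauge theory \cite{dFJ}. To describe the measured force they added a $1/L_Y^4$ term with a fitted coefficient, and they found a large subleading correction for a right-angled triangle. Can this term be predicted for a general triangle, and does any further term precede the first new coupling? We answer both questions affirmatively. Sec.~2 recalls what is known and states the result. It is derived in Secs.~3--5, and evaluated for special geometries in Sec.~6.

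\section{FROM EQUAL TO UNEQUAL STRING LENGTHS}

Let all angles of the $qqq$ triangle be below $120^\circ$. String $a=1,2,3$ runs from its quark to the Steiner point, with direction $e_a$ and length $L_a$. We take $L=L_Y/3$ large at fixed ratios $L_a/L$, and write $n=d-3$.

We make the usual assumptions of the effective theory \cite{KZ}. The transverse string fluctuations are the only light degrees of freedom, and the action is local and invariant under Poincar\'e transformations, reflections and permutations of the strings. Its leading terms are $\sigma$ times the area of the 3 blades, plus $M$ times the length of the junction worldline. The length $m=M/\sigma$ is treated as a perturbation, so that an $l$-loop term of order $m^j$ scales as $m^j\sigma^{1-l}L^{1-2l-j}$.

With $\int_\omega=\int_{-\infty}^\infty d\omega/2\pi$, $k_a=\omega\coth\omega L_a$ and $P_a=1-e_ae_a^T$, the one-loop energy is
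\be
V_1=-\frac{\pi(d-2)}{24}\sum_a\frac1{L_a}+\frac12\int_\omega\ln\frac{\det G_\infty}{\det G},\qquad
G^{-1}=\sum_ak_aP_a+m\omega^2,
\label{V1}
\ee
where $G_\infty$ is $G$ for infinite strings. The present status is as follows.\\
$\bullet$ Ref.~\cite{JdF} obtains eq.(\ref{V1}) at $m=0$. Komargodski and Zhong \cite{KZ} add the term of order $M/L^2$ for equal lengths. It has been used to measure $M/\sqrt\sigma=0.1355(36)$ in $3d$ $SU(3)$ gauge theory \cite{Caselle}.\\
$\bullet$ Lou and Zhong \cite{LZ} extend the order $M$ to unequal lengths. They reach order $1/L^3$ for the equilateral triangle, where the two-loop term is $-n^2\pi^2/(1536\,\sigma L^3)$.\\
$\bullet$ Thakur \cite{Thakur} gives eq.(\ref{V1}), including its $M^2/L^3$ term, for general junctions. His two-loop calculation allows unequal tensions, but again requires equal lengths.

To state the result, label the $d-2$ polarizations by $i$. One lies in the $qqq$ plane ($\parallel$) and $n$ are normal to it ($\perp$). Set
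\be
x_a=\tanh\omega L_a\ \ (\parallel),\qquad x_a=\coth\omega L_a\ \ (\perp),\qquad X=x_1+x_2+x_3 .
\ee
Let $\zeta_a=e^{2\pi ia/3}$, and let $b,c$ denote the two strings other than $a$. For each polarization define
\be
A_i=\frac\omega X\sum_ax_bx_c,\quad B_i=\frac\omega X\sum_a\bar\zeta_ax_bx_c,\quad
C_i=\frac1X\sum_a\zeta_ax_a,\quad D_i=\frac\omega X ,
\label{ABCD}
\ee
and put $\hat A=A_\parallel/\omega^2$, $\hat B=B_\parallel/\omega^2$. All these functions are even in $\omega$. An explicit argument will always be a Euclidean time: $A(t)=\int_\omega Ae^{i\omega t}$. Finally, the Casimir correction to the tension of string $a$ is
\be
T_a=\frac{\partial V_1}{\partial L_a}\Big|_{m=0}=\frac12\sum_i\int_\omega\Big[\omega\,\frac{1+x_a(x_b+x_c)}X-|\omega|\Big].
\label{Ta}
\ee

We shall show that
\be
V_{qqq}=\sigma L_Y+\text{const}+V_1+V_2-\frac{2M}{9\pi^2\sigma^2}\,R\,\ln(\sqrt\sigma L)+{\cal O}(L^{-4}),
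\label{main}
\ee
where $V_1$ is expanded to order $m^2$, and the two-loop $1/L^3$ term is
\begin{align}
\sigma V_2={}&-\frac12\sum_aL_aT_a^2-\frac1{6L_Y}\sum_aL_bL_c\,(2T_a-T_b-T_c)^2\nonumber\\
&+\frac13\re\sum_i\Big\{\hat B(0)\ddot C_i(0)-C_\parallel(0)B_i(0)
+\int_0^\infty\! dt\,\big[B_i\dot C_i-\hat AA_i^2-\hat BB_i^2\big]\Big\}.
\label{V2}
\end{align}
The products under the integral are products of functions of $t$. Only $\hat AA_i^2$ is singular. It is integrated as a finite part: one integrates from $\delta$ and discards the terms $\delta^{-3}$ and $\delta^{-1}$, with or without a factor $\ln\delta$. The coefficient of the logarithm scales as $1/L^4$:
\be
R=\int_0^\infty d\omega\,\omega^2\big[\,2\,(3D_\parallel-A_\parallel)+n\,(A_\perp-3D_\perp)\big].
\label{R}
\ee
Since $A-3D=\omega(\sum_ax_bx_c-3)/X$ and $\tanh<1<\coth$, we have $R>0$ for every geometry.

\section{REDUCING THE ACTION TO THE JUNCTION}

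We factor $\sigma$ out of the action. Correlators are then those of unit tension, and each two-loop graph carries a factor $1/\sigma$.

\subsection{Vertices}

Let $\phi(t)$ be the displacement of the junction, $u_a=e_a\cdot\phi$ and $y_a=P_a\phi$. Blade $a$ covers $0\le s\le L_a+u_a(t)$. Its transverse field $\xi$ vanishes at $s=0$ and equals $y_a$ on the other edge. The area element is
\be
1+\tfrac12(\dot\xi^2+\xi'^2)-\tfrac18J_+^2J_-^2+\dots,\qquad J_\pm=\xi'\pm i\dot\xi .
\label{area}
\ee
The constant produces no vertex, because $\sum_au_a=0$. The quartic term is needed only to first order, on the undeformed blade. In the quadratic term we split $\xi$, as in \cite{JdF}, into a harmonic part and a fluctuation $\eta$ which vanishes on both edges.

Drop the index $a$, and let $\chi$ be the value of the harmonic part on the straight line $s=L_a$. Its slope there is $k\chi$. To second order in $u$, the boundary condition and the action read
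\[
y=\chi+u\,k\chi-\tfrac12u^2\ddot\chi,\qquad
\tfrac12\!\int\! dt\,\big[\chi\cdot k\chi+u(\dot\chi^2+(k\chi)^2)+u^2(\dot\chi\cdot k\dot\chi-\ddot\chi\cdot k\chi)\big].
\]
Inserting the solution $\chi=y-uky+uk(uky)+\frac12u^2\ddot y$ gives
\be
\tfrac12\!\int\! dt\,\big[y\cdot ky+u(\dot y^2-(ky)^2)+(uky)\cdot k(uky)+u^2\,\ddot y\cdot ky\big].
\label{DN}
\ee
This is the Craig--Sulem expansion of the Dirichlet-to-Neumann operator \cite{CS}. Its cubic term corresponds to the vertex of \cite{Thakur}.

On the straight edge, the slope $\eta'$ has covariance $-k$, up to an $\omega$-independent power divergence. By Hadamard's variational formulae, a displacement $\delta u$ of the edge changes $\frac12\ln\det(-\partial^2)$ by $-\frac12\int\delta u\,\av{\eta'^2}$, and changes the propagator $\av{\eta\eta}$ by $\int\delta u\,\av{\eta\eta'}\av{\eta'\eta}$. Moving the point where $\eta'$ is evaluated adds nothing, since $\eta''=-\ddot\eta=0$ on the edge. To second order in $u$, the determinant is therefore reproduced by a vertex $-\frac12u\eta'^2$. In addition, the third term of eq.(\ref{DN}) is the exchange of $\eta'$ between two vertices $-u\,\eta'\cdot ky$.

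In terms of the full slope $w_a=k_ay_a+\eta_a'$, the junction vertices are thus local:
\be
v_3=\tfrac12\sum_au_a(\dot y_a^2-w_a^2),\qquad v_4=\tfrac12\sum_au_a^2\,w_a\cdot\ddot y_a-\tfrac m8(\dot\phi^2)^2 .
\label{v34}
\ee
If $W_{\rm blade}$ is the contribution of the quartic term of eq.(\ref{area}), the two-loop energy is $W/\sigma$, with
\be
W=W_{\rm blade}+\av{v_4}-\tfrac12\int_{-\infty}^\infty dt\,\av{v_3(t)v_3(0)}.
\label{W}
\ee

\subsection{Correlators}

The covariance of $\phi$ is $G$. At $m=0$ the $y_a$ have the Gaussian action $\frac12\sum_ak_ay_a^2$. Their in-plane components sum to zero, and their normal components are equal. With $Z_{aa'}=\omega(x_a\delta_{aa'}-x_ax_{a'}/X)$, this gives
\be
\begin{array}{llll}
\parallel:&\av{\dot y_a\dot y_{a'}}=Z_{aa'},&\av{w_ay_{a'}}=\delta_{aa'}-x_{a'}/X,&\av{w_aw_{a'}}=-D_\parallel,\\[2pt]
\perp:&\av{\dot y_a\dot y_{a'}}=D_\perp,&\av{w_ay_{a'}}=x_a/X,&\av{w_aw_{a'}}=-Z_{aa'}.
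\end{array}
\label{corr}
\ee
In particular $T_a=\frac12\av{\dot y_a^2-w_a^2}$.

Identify the $qqq$ plane with $\mathbb C$, so that $e_a=\zeta_a$, and write $\phi=(\Phi,z)$. Let $f=\sum_aw_a$. We decompose
\be
u_a+iy_{a\parallel}=\bar\zeta_a\Phi,\qquad w_{a\parallel}=\theta+\tfrac23\im\bar\zeta_af_\parallel,\qquad
w_{a\perp}=\tfrac13f_\perp+\re\bar\zeta_a\Psi .
\ee
Here $\theta$ is the rotation of the junction in the plane, and $\Psi$ is its tilt. From eq.(\ref{corr}), for each normal direction,
\be
\begin{array}{llll}
\av{\Phi\bar\Phi}=\frac43\hat A,&\av{\Phi\Phi}=\frac43\hat B,&\av{\theta\Phi}=-\frac{2i}3C_\parallel,&\av{\theta\theta}=-D_\parallel,\\[3pt]
\av{\Psi\bar\Psi}=-\frac43A_\perp,&\av{\Psi\Psi}=\frac43B_\perp,&\av{z\Psi}=\frac23C_\perp,&\av{\dot z\dot z}=D_\perp .
\end{array}
\label{corr2}
\ee
The identity $\sum_a\re(\bar\zeta_ap)\re(\bar\zeta_aq)\re(\bar\zeta_ar)=\frac34\re(pqr)$ and its two-factor analogue give
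\begin{align}
&v_3=U+f\cdot N+\tfrac16\re\Phi f_\parallel^2,\nonumber\\
&U=-\tfrac38\re\Phi(\dot\Phi^2+\Psi^2),\qquad N=\big(-i\theta\Phi,\ -\tfrac12\re\bar\Phi\Psi\big).
\end{align}
The variation of $\int U$ with $\Phi$ is $\int\re(j\,\delta\Phi)$, where $j=\frac38(\dot\Phi^2+2\Phi\ddot\Phi-\Psi^2)$.

\subsection{Balance of forces}

Let $E=f-m\ddot\phi$. For any $m$, the definitions of $G$ and $w_a$ imply
\be
\av{E(t)\,\phi^T(0)}=\delta(t)\,\mathbf 1,\qquad\av{E(t)\,w_a^T(0)}=0 .
\label{ward}
\ee
Inside averages, $E$ therefore acts as $\delta/\delta\phi$ at fixed slopes. Within a single vertex it gives only power divergences, and may be set to zero.

Let $\bar v_3$ be $v_3$ at $f=m\ddot\phi$. Then $v_3-\bar v_3=E\cdot\tilde N$, where $\tilde N$ is $N$ with $\frac16\overline{\Phi(f_\parallel+m\ddot\Phi)}$ added to its in-plane component. Denoting the time integrals of $v_3,\bar v_3$ by $S_3,\bar S_3$, eq.(\ref{ward}) gives
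\[
\av{S_3^2}-\av{\bar S_3^2}=\Big\langle\int dt\,\tilde N\cdot\frac{\delta(S_3+\bar S_3)}{\delta\phi}\Big\rangle .
\]
The right side is a single quartic vertex. To first order in $m$, we may thus replace $v_3,v_4$ in eq.(\ref{W}) by
\begin{align}
\bar v_3&=U+m\,\ddot\phi\cdot N,\nonumber\\
\bar v_4&=v_4\big|_{f=m\ddot\phi}-\re\big[j\,\big(-i\theta\Phi+\tfrac m3\bar\Phi\ddot{\bar\Phi}\big)\big]
-m\,\ddot\phi\cdot(N\cdot\partial_\phi)N+\tfrac m2\dot N^2 .
\label{vbar}
\end{align}

\subsection{The blades}

Consider one polarization on blade $a$, with $g=\av{y_ay_a}$. Adding the harmonic and Dirichlet propagators shows that $\av{J_\pm J_\pm}$ does not depend on $s$. Its sum over polarizations is $-2T_a$ at $m=0$. The mixed contraction is
\be
h(s)=\av{J_+J_-}=\int_\omega\Big[g\,\frac{\omega^2\cosh2\omega s}{\sinh^2\omega L_a}-\frac{\omega\cosh\omega(L_a-2s)}{\sinh\omega L_a}\Big].
\ee
By Wick's theorem, the blade contributes $-\frac12L_aT_a^2-\frac14\sum_i\int_0^{L_a}h^2ds$.

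The function $h$ is analytic for $0<\re s<L_a$ and decays as $|\im s|\to\infty$. We deform the integral onto the two vertical edges of this strip. On $\re s=0$, $h$ is real, so that edge contributes no real part. On the other edge, for $t>0$,
\[
h(L_a-it/2)={\cal B}_a+2i\dot{\cal C}_a,\qquad
{\cal B}_a=\av{w_a(t)w_a(0)+\dot y_a(t)\dot y_a(0)},\quad{\cal C}_a=\av{w_a(t)y_a(0)}.
\]
Order by order in $m$, the singularities at $s=0$ and $L_a$ are poles with real Laurent coefficients. Small arcs around them give only power divergences or imaginary terms. Taking the real part, $\int h^2ds=-2\int_0^\infty{\cal B}_a\dot{\cal C}_a\,dt$, and
\be
W_{\rm blade}=-\tfrac12\sum_aL_aT_a^2+\tfrac12\sum_{a,i}\int_0^\infty dt\;{\cal B}_a\dot{\cal C}_a .
\label{blade}
\ee
For $m\ne0$, $T_a$ stands here for $\partial V_1/\partial L_a$.

\subsection{Other operators and regularization}

On the blades and the quark lines, corrections to the area action first contribute at order $L^{-4}$, through $\dot\xi'^2$ on the quark lines \cite{AF}. On the junction, a field redefinition removes operators proportional to the equations of motion. We may then take the blades to meet at $120^\circ$, and trade $\partial_s^2$ for $-\partial_t^2$. What remains is a rigid frame, whose invariants are built from its acceleration, its angular velocity and their time derivatives.

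To lowest order, the acceleration and angular velocity are $\ddot\Phi,\ddot z,\dot\theta,\dot\Psi$. They carry four inequivalent, non-trivial irreducible representations of the symmetry group $S_3\times O(n)$ of the junction. So there is no linear invariant, and the leading correction to the action is
\be
\int dt\,\big(c_1|\ddot\Phi|^2+c_2\dot\theta^2+c_3\ddot z^2+c_4|\dot\Psi|^2\big).
\label{ct}
\ee
Like the quark-line term, it enters at one loop as a pure power $L^{-4}$. This agrees with the counting of \cite{KZ}. Three-loop graphs start at $L^{-5}$, up to logarithms.

We define the theory by dimensional regularization, which preserves Poincar\'e invariance \cite{DFG}. For eq.(\ref{main}) it is equivalent to cutting off short distances and discarding power divergences. To see this, write each correlator as a smooth part plus a singular part, the latter being invariant and independent of the $L_a$. Apart from constants, two prescriptions differ only through one-loop subgraphs made of singular parts. They therefore differ by the average of an invariant local quadratic operator on the edges.

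At order $m^0$ this operator has three derivatives, a slope counting as one. Up to total derivatives, the only candidates are the in-plane and normal parts of $f\cdot\ddot\phi$. By eq.(\ref{ward}) they reduce to $m$ times operators of eq.(\ref{ct}). At order $m$ there are four derivatives, which leads to eq.(\ref{ct}) again. The choice of prescription thus affects only the non-logarithmic $L^{-4}$ term.

\section{THE $1/L^3$ CORRECTION}

We set $m=0$ and evaluate the four kinds of graphs in eq.(\ref{W}).

\medskip\noindent
$\bullet$ {\em Blades.} By eq.(\ref{corr}), ${\cal B}_a=\mp\omega x_bx_c/X$ and ${\cal C}_a=\mp x_a/X$, up to terms independent of $a$. Here and below the upper sign refers to $\parallel$. Since $\sum_a\dot{\cal C}_a=0$ for $t>0$, and the omitted part of ${\cal C}_a$ is a contact term, we find $\sum_a{\cal B}_a\dot{\cal C}_a=\frac23\re B_i\dot C_i$. Eq.(\ref{blade}) then gives the first term of eq.(\ref{V2}) and the term $B_i\dot C_i$.

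\medskip\noindent
$\bullet$ {\em Quartic junction vertex.} Eq.(\ref{vbar}) reduces to
\[
\bar v_4=\tfrac38\,\theta\im\big(\Phi\Psi^2-\Phi\dot\Phi^2-\Phi^2\ddot\Phi\big)+\tfrac38\,\ddot z\cdot\re\Phi^2\Psi .
\]
Its average is
\[
\tfrac38\im\big[\av{\theta\Phi}\av{\dot\Phi^2+\Psi^2}-\av{\theta\ddot\Phi}\av{\Phi^2}\big]+\tfrac38\re\av{\Phi^2}\av{\ddot z\cdot\Psi}.
\]
With eq.(\ref{corr2}), these are the two equal-time terms of eq.(\ref{V2}).

\medskip\noindent
$\bullet$ {\em Two cubic vertices joined by one line.} From eqs.(\ref{corr2}) and (\ref{Ta}),
\be
\av j=-\tfrac12\sum_iB_i(0)=\sum_a\bar\zeta_aT_a .
\label{tad}
\ee
The tadpole is thus the Casimir force term $\sum_aT_au_a$, which Ref.~\cite{Thakur} finds for unequal tensions. The graph equals $-\frac12$ times its zero-frequency variance. At $\omega=0$, eq.(\ref{corr}) gives $\av{(\sum_a\alpha_ay_{a\parallel})^2}=\sum_aL_bL_c(\alpha_b-\alpha_c)^2/L_Y$. Up to an overall sign, $u_a=(y_{b\parallel}-y_{c\parallel})/\sqrt3$ for cyclic $(a,b,c)$. This yields the second term of eq.(\ref{V2}).

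\medskip\noindent
$\bullet$ {\em Two cubic vertices joined by three lines.} These contractions give
\[
\av{U(t)U(0)}=\tfrac13\re\sum_i\big(\hat AA_i^2+\hat BB_i^2\big)
+\tfrac29\,\partial_t\re\big[(\partial_t\hat A)^3+(\partial_t\hat B)^3\big].
\]
Up to smooth even functions, $\hat A(t)=-\frac1\pi\ln|t|$ and $A_i(t)=-1/(\pi t^2)$, while $\hat B$ and $B_i$ are smooth and even. The square bracket therefore has an odd Laurent series, and its derivative has zero finite part. The rest gives the last two terms of eq.(\ref{V2}), which is now established.

\medskip
The term $C_\parallel(0)B_i(0)$ can be checked geometrically. Tensions $\sigma+T_a$ change the angles at the junction according to the law of sines. The in-plane determinant in eq.(\ref{V1}) becomes proportional to $\sum_ax_a(\sigma+T_a)^2$, and the energy shifts by $\sigma^{-1}\sum_aT_a\int_\omega(x_a/X-\frac13)$. By eq.(\ref{tad}), this is exactly that term.

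\section{A LOGARITHM FROM THE JUNCTION MASS}

The part of $W$ linear in $m$ scales as $m/L^4$. By dimensional analysis, its dependence on $\ln L$ follows from its logarithmic divergence. Let $\delta$ be the short-time cutoff and $\Lambda=\frac1\pi\ln(L/\delta)$. At large frequency,
\be
G\simeq\frac p{|\omega|}-p^2m,\qquad p_\parallel=\tfrac23,\quad p_\perp=\tfrac13 .
\label{UV}
\ee
Thus $\av{\Phi(t)\bar\Phi(0)}$ acquires a contact term $-\frac89m\,\delta(t)$. The singular parts of $\av{\theta\theta}$ and $\av{\Psi\bar\Psi}$ come from $\eta'$ alone and do not depend on $m$. The correlators $\av{\Phi\Phi}$, $\av{\Psi\Psi}$, $\av{\theta\Phi}$ and $\av{z\Psi}$ remain smooth by symmetry.

\medskip\noindent
$\bullet$ {\em Junction graphs.} A non-vanishing graph joining $U$ to $m\ddot\phi\cdot N$ has at most one singular line, and is finite. In $\av{U(t)U(0)}$ at $t\ne0$ only even powers of $t$ occur, possibly multiplied by $\ln|t|$, so there is no $1/t$ term. The contact term in this graph acts as a quartic vertex $\frac29m|j|^2$.

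It remains to examine the quartic vertices. Since $z$ is always differentiated, the only logarithmic contraction is $\av{|\Phi|^2}\simeq\frac43\Lambda$. The coefficient of $m|\Phi|^2$ is
\[
\tfrac14\big(|\ddot\Phi|^2+\ddot z^2\big)-\tfrac14|\ddot\Phi|^2+\big(\tfrac12\dot\theta^2+\tfrac1{16}|\dot\Psi|^2\big)+\tfrac18|\ddot\Phi|^2 .
\]
These four pieces come from the first, second and fourth terms of $\bar v_4$, and from $\frac29m|j|^2$. The junction graphs thus give $m\Lambda\av Q$, with
\be
Q=\tfrac16|\ddot\Phi|^2+\tfrac23\dot\theta^2+\tfrac13\ddot z^2+\tfrac1{12}|\dot\Psi|^2 .
\ee

\noindent
$\bullet$ {\em Blades.} We need the $1/t$ term of the integrand in eq.(\ref{blade}). By eq.(\ref{UV}), the singular parts at $t>0$ are
\[
{\cal B}_a\simeq-\frac{2p-1}{\pi t^2},\qquad{\cal C}_a\simeq\frac{p^2m}{\pi t^2}.
\]
For a given polarization let $\alpha=\sum_a\av{\ddot y_a^2}$ and $\beta=\sum_a\av{\dot w_a^2}$, taken at $m=0$. The $t^2$ term of $\sum_a{\cal B}_a$ is $-\frac12(\alpha+\beta)t^2$. By eq.(\ref{ward}), $\sum_a{\cal C}_a=m\av{\ddot\phi(t)\cdot\phi(0)}$, restricted to the corresponding components of $\phi$. Its $t^2$ term is $\frac12pm\alpha t^2$. The logarithm in eq.(\ref{blade}) is therefore
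\[
\tfrac12m\Lambda\sum_i\big[p^2(\alpha+\beta)-p(2p-1)\alpha\big]=\tfrac12m\Lambda\sum_ip\,\big[(1-p)\alpha+p\beta\big].
\]
In the plane, $\alpha=\frac32\av{|\ddot\Phi|^2}$ and $\beta=3\av{\dot\theta^2}$. Summed over the normal directions, $\alpha=3\av{\ddot z^2}$ and $\beta=\frac32\av{|\dot\Psi|^2}$. The result is again $m\Lambda\av Q$, with the same sign.

\medskip
The total is $2m\Lambda\av Q$, and eq.(\ref{corr2}) gives $\av Q=-R/9\pi$. The divergence is absorbed by the couplings of eq.(\ref{ct}), which must run with the renormalization scale $\mu$:
\be
\mu\frac{d}{d\mu}(c_1,c_2,c_3,c_4)=-\frac M{6\pi\sigma}\,(2,8,4,1).
\ee
Choosing $\mu=\sqrt\sigma$ completes the derivation of eq.(\ref{main}). We have not evaluated the non-logarithmic $L^{-4}$ term, which depends on these couplings.

\section{THREE GEOMETRIES}

\subsection{Equilateral triangle}

Take $L=1$ and define $\tau=\pi t/2$, $v=\tanh(\tau/2)$, $F_\perp=1/\sinh^2\tau$ and $F_\parallel=\cosh\tau/\sinh^2\tau$. Then $B_i=C_i=0$, $T_a=n\pi/48$, $A_i(t)=-\frac\pi4F_i$ and $\hat A(t)=-\frac1\pi\ln v$. We have $F_\parallel^2=F_\perp^2+F_\perp$ and
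\[
F_\perp\,d\tau=\frac{1-v^2}{2v^2}\,dv,\qquad F_\perp^2\,d\tau=\frac{(1-v^2)^3}{8v^4}\,dv .
\]
The finite part of $\int_0^1v^k\ln v\,dv$ is $-1/(k+1)^2$, so that
\be
\int_0^\infty F_\perp\ln v\,d\tau=\int_0^\infty F_\perp^2\ln v\,d\tau=0 .
\label{zero}
\ee
Only the first term of eq.(\ref{V2}) survives, and it reproduces the result of \cite{LZ}. Eq.(\ref{R}) gives $R=(d-1)\pi^4/64L^4$. Hence
\begin{align}
V_{qqq}={}&3\sigma L+\text{const}-\frac{(d-3)\pi}{16L}-\frac{(d+1)\pi M}{144\,\sigma L^2}
+\frac{(d+5)\pi M^2}{432\,\sigma^2L^3}-\frac{(d-3)^2\pi^2}{1536\,\sigma L^3}\nonumber\\
&-\frac{(d-1)\pi^2M}{288\,\sigma^2}\,\frac{\ln(\sqrt\sigma L)}{L^4}+{\cal O}(L^{-4}).
\end{align}
The first line is known \cite{JdF,KZ,LZ}. The second is new.

\subsection{Nearly equilateral triangle}

Let $L_a=L(1+\varepsilon_a)$, with $\sum_a\varepsilon_a=0$ and $\Sigma=\sum_a\varepsilon_a^2$. Then
\begin{align}
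&V_2=\frac{\pi^2}{\sigma L^3}\Big[-\frac{n^2}{1536}+\frac{\kappa\,\Sigma}{288}+{\cal O}(\varepsilon^3)\Big],\nonumber\\
&\kappa=-\frac{22}{45}+\frac{299}{360}\,n-\frac{11}{36}\,n^2+\frac4{15}(7-8n)\ln2 .
\label{kappa}
\end{align}

To derive this, set $L=1$. At $m=0$ one has $V_1=-\frac{n\pi}{16}+\frac{\pi(1-2n)}{144}\Sigma$ to second order \cite{JdF}, so that $T_a=\frac{n\pi}{48}+\frac{\pi(1-2n)}{72}\varepsilon_a$ to first order. Homogeneity gives $\sum_aL_aT_a=-V_1$. The first line of eq.(\ref{V2}) then contributes $\frac1{24}n(1-2n)-\frac1{18}(1-2n)^2$ to $\kappa$.

For the second line put $\varepsilon=\sum_a\zeta_a\varepsilon_a$, so that $|\varepsilon|^2=\frac32\Sigma$. Expanding eq.(\ref{ABCD}) around the common value $x$ of the $x_a$,
\[
B_i=-\tfrac13\bar\varepsilon\,\omega^2(1-x^2),\qquad C_i=\tfrac13\varepsilon\,\omega(x^{-1}-x),\qquad
\delta A_i=-\tfrac16\Sigma\,\omega^3(x^{-1}-x^3).
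\]
Thus $\hat B(0)=-\bar\varepsilon/3\pi$, and $\hat BB_i^2$ is of third order. Let $q=F_\parallel-F_\perp=\frac12(1-v^2)$ and $H_i=3F_i+3\tau F_i'+\frac12\tau^2F_i''$, where primes now denote $d/d\tau$. Differentiating the Fourier transform of $\omega x$ with respect to $L$ gives
\[
B_i(t)=-\frac{\pi\bar\varepsilon}{12}(2F_i+\tau F_i'),\quad C_i(t)=\pm\frac{\pi\varepsilon}{12}\,q,\quad
\delta A_i(t)=-\frac{\pi\Sigma}{24}\Big(H_i\mp\frac{\pi^2}4q''\Big).
\]
The resulting contributions are listed in Table~1.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.4}
\small
\begin{tabular}{llcc}
\hline
term & integral, from 0 to $\infty$ & $\parallel$ & each $\perp$\\
\hline
$\hat B\ddot C_i$ & & $\frac14$ & $-\frac14$\\
$C_\parallel B_i$ & & $\frac16$ & $-\frac13$\\
$B_i\dot C_i$ & $\mp\int(2F_i+\tau F_i')\,q'\,d\tau$ & $-\frac{19}{30}+\frac{14}{15}\ln2$ & $\frac{13}{15}-\frac{16}{15}\ln2$\\
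$\delta\hat A\,A_i^2$ & $\frac4{3\pi^4}\int\omega^2(\omega^2+\rho_i\pi^2)(\coth^2\omega-\tanh^2\omega)\,d\omega$ & $-\frac1{12}$ & $\frac5{12}$\\
$\hat AA_i\delta A_i$ & $\mp\int F_i\,q''\ln v\,d\tau$ & $\frac{56}{225}$ & $-\frac{94}{225}$\\
 & $\frac4{\pi^2}\int F_iH_i\ln v\,d\tau$ & $-\frac{86}{225}+\frac{14}{15}\ln2$ & $\frac{64}{225}-\frac{16}{15}\ln2$\\
\hline
\end{tabular}
\caption{Contributions of the second line of eq.(\ref{V2}) to $\kappa$.}
\end{table}

Rows 3 and 5 are elementary in the variable $v$. Row 4 follows from Parseval's formula: since $F_\perp''=4F_\perp+6F_\perp^2$, the transform of $A_i(t)^2$ is $(\omega^2+\rho_i\pi^2)\,\omega\coth\omega/6\pi$, with $\rho_\parallel=-\frac12$ and $\rho_\perp=1$. For row 6, write
\[
F_\parallel F_\parallel''=\big(\tfrac3{10}F_\perp^2+\tfrac{11}{30}F_\perp\big)''-\tfrac7{15}F_\perp,\qquad
F_\perp F_\perp''=\big(\tfrac3{10}F_\perp^2-\tfrac2{15}F_\perp\big)''+\tfrac8{15}F_\perp .
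\]
Integrating by parts, with $(\ln v)'=1/\sinh\tau$ and eq.(\ref{zero}), leaves the finite parts
\[
\int_0^\infty\!\frac{\tau\,d\tau}{\sinh^3\tau}=-\frac{\pi^2}8,\quad
\int_0^\infty\!\frac{\tau\,d\tau}{\sinh^5\tau}=\frac{3\pi^2}{32},\quad
\int_0^\infty\!\frac{\tau^2\ln v\,d\tau}{\sinh^2\tau}=\frac{\pi^2}2(1-2\ln2).
\]
The last one follows, after a partial integration and an expansion in $e^{-\tau}$, from the Euler sum $\sum k^{-2}l^{-1}=\frac{\pi^2}8\ln2-\frac7{16}\zeta(3)$ over odd $k>l>0$ \cite{Hoffman}. Adding all contributions gives eq.(\ref{kappa}).

\medskip\noindent
$\bullet$ In $d=3$, $\kappa\approx0.805$. The $M$-independent corrections combine into
\be
\frac{\pi\Sigma}{144L}\Big(1+\frac{\pi\kappa}{2\sigma L^2}\Big),\qquad\frac{\pi\kappa}2\approx1.26 .
\ee
The corresponding coefficient in eq.(\ref{meson}) is $\pi/48$, about 19 times smaller. With $\sqrt\sigma=440$ MeV, the two-loop term equals the one-loop term at $L\approx0.5$ fm. This is qualitatively in line with the slow approach to the asymptotic regime reported in \cite{JdF,dFJ}. A quantitative comparison would require a new fit including $M$, which we have not made.\\
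$\bullet$ In $d=4$, $\kappa=\frac{13}{360}-\frac4{15}\ln2\approx-0.149$. The dependence on the geometry is weaker and has the opposite sign.

\subsection{One short string}

Let $L_3=\ell\ll L_1=L_2$, so that one angle approaches $120^\circ$. For $\omega\gg1/L_1$ we have $x_1=x_2=1$ and, with $x=x_3$,
\[
A_i=\omega\,\frac{1+2x}{2+x},\qquad B_i=-\omega C_i=\omega\,\frac{1-x}{2+x}.
\]
The one-loop energy at $m=0$, whose isosceles limits are studied in \cite{LZ}, becomes $\gamma/\ell$, with $\gamma=-[\mathrm{Li}_2(-\frac13)+n\,\mathrm{Li}_2(\frac13)]/4\pi$.

At times of order $\ell$ or less, $\hat A(t)$ and $\hat B(t)$ both contain the large constant $\frac1{2\pi}\ln(L_1/\ell)$. In eq.(\ref{V2}) it multiplies
\[
\frac13\sum_i\int_\omega\Big[-\omega^2C_i-\tfrac12(A_i^2+B_i^2-\omega^2)\Big]
=\sum_i\int_0^\infty\frac{d\omega}\pi\,\omega^2\frac{1-x^2}{(2+x)^2}=\frac23\,\frac{\partial T_3}{\partial\ell}.
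\]
This provides an independent check. The slow motion of the junction, whose variance grows logarithmically \cite{PBP}, smears the length of the short string by $\av{u_3^2}=\frac2{3\pi}\ln(L_1/\ell)$. It must shift the Casimir energy by $\frac12\av{u_3^2}\,\partial T_3/\partial\ell$, which is the value just found. The agreement involves the quartic vertex and both three-line terms. Including the Casimir force term,
\be
\sigma V_2=-\frac{\gamma^2L_1}{3\ell^4}+\frac{2\gamma}{3\pi\ell^3}\ln\frac{L_1}\ell+{\cal O}(\ell^{-3}).
\ee
The expansion is thus not uniform near $120^\circ$: besides $\sigma\ell^2\gg1$, it requires $\sigma\ell^3\gg|\gamma|L_1$.

\medskip
For any fixed triangle shape with angles below $120^\circ$, eqs.(\ref{main})--(\ref{R}) express every distance-dependent term of the baryon potential larger than $1/L^4$ through $\sigma$ and $M$. The $1/L_Y^4$ term of the baryonic force need no longer be fitted independently.

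\end{document}
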